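# Convexity radii of Kendall's shape spaces and uniqueness of Procrustes means in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shapes of landmark configurations in $\mathbf R^m$ form a stratified quotient of a sphere. For $m\ge3$ its curvature is unbounded, so the usual criteria for convexity of balls and uniqueness of means do not apply directly. We determine the convexity radius exactly at every point of the top stratum, for any number of landmarks, with or without scaling and reflections.

The answer depends only on the two smallest singular values of the center. With $s^2=\sigma_{m-1}^2+\sigma_m^2$, it is $(2\sqrt3-3)^{1/2}s$ for size-and-shape and $\sigma_m/\sqrt2$ for reflection size-and-shape. For reflection shapes we show that the Karcher mean is unique in every ball up to the convexity radius, and that this is sharp. We also give explicit balls on which the intrinsic, partial Procrustes and full Procrustes means are unique as global minimizers. Their radii are within a factor less than 2 of optimal, in every dimension.

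## 1. Introduction

Statistical methods on a curved space usually begin by selecting a region in which shortest paths are unique and do not leave the region. Interpolation, averaging and tangent-space approximation are then carried out there. For planar shapes the size of such a region has long been known. In this paper we find it in all higher dimensions, and we apply the same estimates to the uniqueness of mean shapes.

We first recall the background, then describe the framework and its statistical role, and finally summarize the results.

### 1.1. Background

**Geometry of shape spaces.** Shape spaces were introduced by D. G. Kendall [9]. The planar ones are complex projective spaces, with convexity radius $\pi/4$. For $m\ge3$ they have singular strata, near which the sectional curvature is unbounded. Their geodesics, curvature and cut loci are described in [10, 14].

If reflections are allowed and size is retained, the top stratum is the manifold of positive semidefinite matrices of rank $m$ with the Bures–Wasserstein metric. Massart and Absil [16] showed that its injectivity radius is the smallest singular value of the configuration. To our knowledge, the convexity radius has not been determined for these spaces when $m\ge3$.

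**Uniqueness of means.** The classical theorems of Karcher [8], W. S. Kendall [11] and Afsari [1] assume an upper curvature bound and a lower bound on the injectivity radius. Applications to shape, and to the convergence of Procrustes algorithms, are due to Le [12, 13] and Groisser [6]. These are most explicit in the plane. In higher dimensions the curvature bound has to be localized away from the singular strata, at some cost in the radius. For alignment by $O(m)$, Ling [15] obtains uniqueness from a semidefinite relaxation, under a noise bound involving the condition number of the configuration.

### 1.2. The framework and its statistical importance

After translations are removed, $k+1$ landmarks in $\mathbf R^m$ are represented by a matrix $X\in M=\mathbf R^{m\times k}$. Let $G$ be $SO(m)$ or $O(m)$, acting on the left, and put
$$
f(X,Y)=\max_{R\in G}\langle RX,Y\rangle,\qquad \langle X,Y\rangle=\operatorname{tr}XY^T .
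$$
The *size-and-shape space* $\mathcal S=M/G$ has the distance $d$ given by $d^2=|X|^2+|Y|^2-2f$. The *shape space* $\Sigma$ is the quotient of the unit sphere of $M$, with distance $\rho=\arccos f$.

A mean minimizes an expected loss. On $\mathcal S$ the loss is $d^2$. On $\Sigma$ the common choices are $\rho^2$, $2-2f$ and $1-f^2$. These define the intrinsic, partial Procrustes and full Procrustes means [3]. Limit theorems and tests for mean shape assume that the population mean is unique [7], so a sufficient condition that can be read off from one configuration is of direct use.

### 1.3. Overview of main results

Let $A$ have singular values $\sigma_1\ge\dots\ge\sigma_m$, and let $s=(\sigma_{m-1}^2+\sigma_m^2)^{1/2}$. Table 1 lists our results for balls about $A$. For $\Sigma$ we take $|A|=1$, and each entry is the sine of the radius.

*Table 1. Radii of balls about $A$.*

| | $G=SO(m)$ | $G=O(m)$ | Reference |
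|---|---|---|---|
| Convexity radius in $\mathcal S$ | $(2\sqrt3-3)^{1/2}s$ | $\sigma_m/\sqrt2$ | Theorem 3.4 |
| Convexity radius in $\Sigma$ | $T(s^2)^{1/2}$, see (4.1) | $\sigma_m/\sqrt2$ | Theorem 4.2 |
| Unique Karcher mean up to $r_K$ | $s/2$ | $\sigma_m/\sqrt2$ | Theorems 5.3, 5.6 |
| Unique global mean up to $r_F$ | $3s/8$ | $\sigma_m/2$ | Theorems 5.4, 5.6 |
| Both kinds of uniqueness fail beyond | $s/\sqrt2$ | $\sigma_m/\sqrt2$ | Proposition 6.1 |

The convexity radii are exact, and so is $r_K$ for $O(m)$. We do not determine the best value of $r_F$, or of $r_K$ for $SO(m)$. The last row bounds the possible improvement.

Section 2 treats alignments and the second derivative of the distance between orbits. Sections 3 and 4 reduce convexity to an inequality for two vectors in a plane. Section 5 concerns means. Section 6 gives the non-unique cases and a three-dimensional example.

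## 2. Strata, alignments and geodesics

### 2.1. Aligned configurations

**Notation 2.1.** Throughout, $k\ge m\ge2$, and $k>m$ when $G=O(m)$. We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. The letter $\xi$ denotes a skew-symmetric $m\times m$ matrix. We use the same letter for a configuration and its orbit.

A *$G$-projection* is an orthogonal projection $P$ of $\mathbf R^m$, of rank two if $G=SO(m)$ and of rank one if $G=O(m)$. Put
$$
\tau(X)=\min_{P\ G\text{-projection}}|PX|,\qquad 
\ell(X,Y)=\min_{\operatorname{rank}P=2}\langle PX,PY\rangle .
$$
The function $\tau$ is 1-Lipschitz, and $G$ acts freely exactly on the *top stratum* $\{\tau>0\}$. We fix $A$ in this stratum and write $\tau=\tau(A)$. Thus $\tau=s$ for $SO(m)$ and $\tau=\sigma_m\le s/\sqrt2$ for $O(m)$. The open ball of radius $r$ about $A$ in $\mathcal S$ is $B_r$.

**Definition 2.2.** $X$ and $Y$ are *aligned* if $f(X,Y)=\langle X,Y\rangle$. They are *strictly aligned* if $R=I$ is the only maximizer in the definition of $f$. A matrix $V$ is *horizontal* at $X$ if $VX^T$ is symmetric, or equivalently if $V\perp\xi X$ for all $\xi$.

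The following description is standard [10]. We include the short proof.

**Lemma 2.3.**

(i) *$X$ and $Y$ are aligned if and only if $YX^T$ is symmetric and $\langle PX,PY\rangle\ge0$ for every $G$-projection $P$. The alignment is strict if and only if all these inequalities are strict.*

(ii) *If $\ell(X,Y)\ge0$, then $\langle\xi X,\xi Y\rangle\ge\ell(X,Y)\|\xi\|^2$. In particular $|\xi A|\ge s\|\xi\|$.*

**Proof.** Stationarity of $\langle RX,Y\rangle$ at $R=I$ is symmetry of $YX^T$. When this holds,
$$
\langle X,Y\rangle-\langle RX,Y\rangle=\tfrac12\langle(I-R)X,(I-R)Y\rangle .
$$
By the normal form of $R$, the matrix $(I-R)^T(I-R)$ is a nonnegative combination of $G$-projections. Conversely, $I-2P\in G$ for every $G$-projection $P$. This proves (i).

Similarly, $\xi^T\xi$ is a nonnegative combination of rank-two projections, with largest coefficient $\|\xi\|^2$. This proves (ii). ∎

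Let $H_A=\{A+U: UA^T\text{ symmetric}\}$ be the slice through $A$. If $X\in H_A$ and $|X-A|\le r<\tau$, then $\langle PA,PX\rangle\ge|PA|(|PA|-r)$. Hence $X$ is strictly aligned with $A$, and
$$
\ell(A,X)\ge s(s-r). \tag{2.1}
$$
So $B_\tau$ is identified with a Euclidean ball in $H_A$, and distances from $A$ are preserved. The slice is transverse to the orbits on this ball, since $\langle\xi X,\xi A\rangle>0$ for $\xi\ne0$.

The minimizing geodesics from $X$ in $\mathcal S$ are the images of segments from $X$ to aligned representatives. To see this, align an intermediate point with $X$, align the endpoint with that point, and use the equality case of the triangle inequality. The same holds in $\Sigma$ with arcs of great circles. If $\tau(X)>0$, the slice through $X$ shows that different representatives give geodesics that separate immediately.

### 2.2. Unique and non-unique geodesics

**Proposition 2.4.** *Let $r\le\tau/\sqrt2$, and let $X,Y$ be aligned representatives of two points of $B_r$. Then they are strictly aligned, and*
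$$
\ell(X,Y)>s^2/2-r^2 .
$$
*For $G=O(m)$ we also have $YX^T\succ(\sigma_m^2/2-r^2)I$. For both groups, two representatives aligned with $A$ can be aligned with each other by an element of $SO(m)$.*

**Proof.** For vectors $a,b,b'$,
$$
\langle a+b,a+b'\rangle=\tfrac12\left(|a|^2-|b|^2-|b'|^2\right)+\tfrac12|a+b+b'|^2 . \tag{2.2}
$$
Let $X_0,Y_0$ be the representatives aligned with $A$, and let $C=Y_0X_0^T$. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $(C+C^T)/2$. Applying (2.2) to $PA$, $P(X_0-A)$ and $P(Y_0-A)$ gives
$$
\lambda_m>\sigma_m^2/2-r^2,\qquad \lambda_{m-1}+\lambda_m>s^2/2-r^2 .
$$
By the Fan–Hoffman inequality [4], the singular values $n_1\ge\dots\ge n_m$ of $C$ satisfy $n_i\ge\lambda_i$.

By Lemma 2.3, the eigenvalues of $YX^T$ are $n_1,\dots,n_m$, except that $n_m$ changes sign if $G=SO(m)$ and $\det C<0$. In that case $C$ has a negative real eigenvalue $\lambda$. Then $n_m\le|\lambda|\le-\lambda_m$, so $n_{m-1}-n_m\ge\lambda_{m-1}+\lambda_m$. This proves the inequalities, and strict alignment follows.

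For $G=O(m)$ we have $\lambda_m>0$, hence $\det C>0$. This gives the last assertion. ∎

**Notation 2.5.** Right multiplication by $O(k)$ is an isometry, so in examples we may take $A=(\operatorname{diag}(\sigma_i),0)$.

For $G=SO(m)$, regard the last two rows as the real and imaginary parts of a vector in $\mathbf C^k$, and write $A=(A',z)$. Then $|z|=s$. Choose $z^\perp$ of norm $s$, Hermitian-orthogonal to $z$ and supported in columns $m-1$ and $m$. Put
$$
Y_\pm=\big(A',\tfrac12(z\pm z^\perp)\big).
$$
For $G=O(m)$, obtain $Y_\pm$ from $A$ by replacing the last row with $\tfrac12\sigma_m(e_m\pm e_{m+1})$.

**Example 2.6.** In both cases $Y_\pm\in H_A$, $|Y_\pm-A|=\tau/\sqrt2$, and $Y_\pm\perp Y_\pm-A$. The matrix $Y_-Y_+^T$ is symmetric, so $Y_+$ and $Y_-$ are aligned by (2.2) and Lemma 2.3.

If $P$ projects onto the altered rows, then $\langle PY_+,PY_-\rangle=0$. Hence $(I-2P)Y_-$ is also aligned with $Y_+$, and the two points are joined by at least two minimizing geodesics. If $|A|=1$, the same is true of the shapes of $Y_\pm$, which lie at distance $\arcsin(\tau/\sqrt2)$ from $A$.

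### 2.3. The second derivative

**Proposition 2.7.** *If $X,Y$ are strictly aligned, then $f$ is smooth near $(X,Y)$. The gradient of $f(\cdot,Y)$ at $X$ is $Y$, and its second derivative in the direction $V$ is*
$$
Q_{X,Y}(V)=\max_{\xi\ne0}\frac{\langle V,\xi Y\rangle^2}{\langle\xi X,\xi Y\rangle}. \tag{2.3}
$$
*In particular $Q_{X,Y}=\lambda Q_{\lambda X,Y}$ for $\lambda>0$. If $V$ is horizontal at $X$, then*
$$
Q_{X,Y}(V)\le |V|^2\,|Y-X|^2/\ell(X,Y). \tag{2.4}
$$

**Proof.** We have
$$
\langle e^{t\xi}(X+tV),Y\rangle=\langle X,Y\rangle+t\langle V,Y\rangle-t^2\left(\langle V,\xi Y\rangle+\tfrac12\langle\xi X,\xi Y\rangle\right)+O(t^3).
$$
By Lemma 2.3 the maximum over the compact group $G$ is unique and nondegenerate. The implicit function theorem gives smoothness. Maximizing the coefficient of $t^2$ over $\xi$ gives (2.3).

For horizontal $V$ we have $\langle V,\xi Y\rangle=\langle V,\xi(Y-X)\rangle$, and (2.4) follows from Lemma 2.3(ii). ∎

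## 3. The convexity radius of size-and-shape space

**Definition 3.1.** A set is *strongly convex* if any two of its points are joined by exactly one minimizing geodesic of the ambient space, and that geodesic lies in the set. The *convexity radius* at $A$ is the supremum of those $r$ such that every open ball about $A$ of radius at most $r$ is strongly convex.

### 3.1. Reduction to the plane

Put
$$
\eta(\alpha)=3\alpha-3+\frac1\alpha,\qquad \kappa^2=\min_{\alpha>0}\eta(\alpha)=\eta(1/\sqrt3)=2\sqrt3-3 .
$$
Thus $1/2<\kappa<1/\sqrt2$.

Let $X=A+U\in H_A$ with $|U|<\tau$. For $\xi\ne0$ write
$$
a=\xi A,\qquad b=\xi U,\qquad \alpha=-\langle a,b\rangle/|a|^2 .
$$
By Lemma 2.3(ii),
$$
|b|\le(|U|/s)\,|a|, \tag{3.1}
$$
so $\alpha<1$. Call $\xi$ *exceptional at $X$* if $\alpha>0$ and $|b|^2>\eta(\alpha)|a|^2$.

**Lemma 3.2.** *Let $\delta$ be the distance from $a$ to the line spanned by $a+b$. Then $\xi$ is exceptional if and only if $\delta^2>\langle a,a+b\rangle$. If no $\xi$ is exceptional at $X$, then $Q_{X,A}(V)\le|V|^2$ for all $V$ horizontal at $X$.*

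**Proof.** Normalize $|a|=1$ and write $|b|^2=\alpha^2+\beta^2$. Then
$$
\delta^2=\frac{\beta^2}{(1-\alpha)^2+\beta^2},\qquad \langle a,a+b\rangle=1-\alpha .
$$
So $\delta^2>1-\alpha$ is equivalent to $\alpha\beta^2>(1-\alpha)^3$. Since $\alpha^2+(1-\alpha)^3/\alpha=\eta(\alpha)$, the first assertion follows.

A horizontal $V$ is orthogonal to $\xi X=a+b$, so $\langle V,a\rangle^2\le\delta^2|V|^2$. Now use (2.3). ∎

This reduction loses nothing in the plane of the two smallest singular values.

**Lemma 3.3.** *Let $G=SO(m)$ and $U=(-\gamma A',-\alpha z+\beta z^\perp)$, with $\alpha,\beta,\gamma$ real. Suppose that $|U|<s$, $\alpha>0$ and $\alpha^2+\beta^2>\eta(\alpha)$. Then $X=A+U$ lies in $H_A$. Moreover, there is a horizontal $V$ at $X$, orthogonal to both $A$ and $X$, with $Q_{X,A}(V)>|V|^2$.*

**Proof.** The two blocks of rows occupy disjoint sets of columns, so $UA^T$ is block diagonal. Its last block is symmetric because the Hermitian product of $-\alpha z+\beta z^\perp$ with $z$ is real. Hence $X\in H_A$.

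Let $\xi$ act as multiplication by $i$ on the last two rows and as zero on the others. Then $\xi$ is exceptional at $X$. Let $V$ be the component of $\xi A$ orthogonal to $\xi X$.

The matrix $VX^T$ is supported in the last block, and it is symmetric because $V\perp\xi X$. Also $V$ lies in the real span of $(0,iz)$ and $(0,iz^\perp)$, so it is orthogonal to $A$ and $X$. Finally $|V|^2=\langle V,a\rangle=\delta^2$, and (2.3) gives
$$
Q_{X,A}(V)\ge\delta^4/\langle a,a+b\rangle>\delta^2 . \qquad ∎
$$

### 3.2. Closed-form radii

**Theorem 3.4.** *The convexity radius of $\mathcal S$ at $A$ is $\kappa s$ if $G=SO(m)$, and $\sigma_m/\sqrt2$ if $G=O(m)$.*

**Proof.** Denote the stated value by $r_*$. In both cases $r_*\le\min(\tau/\sqrt2,\kappa s)$.

*Lower bound.* By Proposition 2.4, two points of $B_{r_*}$ are joined by a unique minimizing geodesic. By uniqueness and compactness of $G$, it depends continuously on its endpoints.

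A segment between aligned configurations has horizontal velocity $V$ at each of its points $X$. While the segment stays in $B_{r_*}$, the second derivative of $d^2(\cdot,A)$ along it is $2(|V|^2-Q_{X,A}(V))$, with representatives chosen so that $X$ and $A$ are aligned. By (3.1), no $\xi$ is exceptional in $B_{r_*}$. So $d^2(\cdot,A)$ is convex along any geodesic contained in $B_{r_*}$.

Consider the set of pairs in $B_{r_*}\times B_{r_*}$ whose geodesic lies in $B_{r_*}$. It is open and nonempty. For such a pair, the distance from $A$ along the geodesic is at most the larger of its two end values, so the set is also closed. By connectedness it contains all pairs. The same bound then shows that $B_r$ is strongly convex for every $r\le r_*$.

*Upper bound.* For $O(m)$, use Example 2.6. For $SO(m)$, let $\kappa s<r<s$, and apply Lemma 3.3 with
$$
\gamma=0,\qquad \alpha=1/\sqrt3,\qquad \alpha^2+\beta^2=r^2/s^2 .
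$$
The function $d(X+tV,A)$ has a strict local maximum, equal to $r$, at $t=0$. For small $t\neq0$ the points $X\pm tV$ are strictly aligned and lie in $B_r$. Their geodesic passes through $X\notin B_r$. ∎

## 4. The convexity radius of shape space

Let $|A|=1$, so that $s\le1$. For a unit configuration $Y$ put $\widehat Y=f(A,Y)\,Y$. Then $d(\widehat Y,A)=\sin\rho(Y,A)$. If $Y$ is aligned with $A$, then $\widehat Y-A\perp\widehat Y$.

For $0<S\le1$ and $q=1-S$, define
$$
\psi(S,\alpha)=S\alpha+\frac q2-\sqrt{\frac{q^2}4+qS\,\frac{(2\alpha-1)(1-\alpha)}{\alpha}},\qquad
T(S)=\min_{1/2\le\alpha\le1}\psi(S,\alpha). \tag{4.1}
$$
Since $\alpha-\eta(\alpha)=(2\alpha-1)(1-\alpha)/\alpha$, the number $\psi(S,\alpha)$ is the smaller root $t$ of
$$
(t-S\alpha)^2=q\,(t-S\eta(\alpha)). \tag{4.2}
$$

**Lemma 4.1.** *$T$ is nondecreasing, $T(S)\le S/2$, and $T(1)=1/2$.*

**Proof.** The last two statements follow from $\psi(S,1/2)=S/2$ and $\psi(1,\alpha)=\alpha$.

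For the first, fix $\alpha$ and put $h=\alpha-\eta(\alpha)\in[0,\alpha]$. For $S<1$ we have $\psi=S\alpha-u$, where $u\ge0$ solves $u+u^2/(1-S)=Sh$. When $S$ increases by $\epsilon$, this equation shows that $u$ increases by at most $h\epsilon$. So $\psi$ is nondecreasing in $S$. ∎

**Theorem 4.2.** *The convexity radius $\rho_*$ of $\Sigma$ at $A$ is given by*
$$
\sin^2\rho_*=T(s^2)\quad\text{if }G=SO(m),\qquad \sin^2\rho_*=\sigma_m^2/2\quad\text{if }G=O(m).
$$

**Proof.** Let $\rho_*$ denote the stated value.

*Lower bound.* We have $\sin\rho_*\le\tau/\sqrt2$. Alignment is unaffected by positive scalars, so Proposition 2.4 gives unique geodesics between points of the ball of radius $\rho_*$.

Let $X$ lie in this ball and be aligned with $A$. Write $\widehat X=A+U$ and $t=|U|^2$. Then $t<\sin^2\rho_*$ and $\langle U,A\rangle=-t$. We claim that no $\xi$ is exceptional at $\widehat X$. For $O(m)$ this follows from (3.1).

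For $SO(m)$, suppose that $\xi$ is exceptional, with $\|\xi\|=1$. Put $S=|\xi A|^2\ge s^2$ and $q=1-S$. Then
$$
t\ge|b|^2>S\eta(\alpha).
$$
Since $t<S/2$ and $\eta\ge1/2$ on $(0,1/2]$, we must have $\alpha>1/2$.

Let $L=(I-\xi^T\xi)^{1/2}$. Then
$$
|LA|^2=q,\qquad |LU|^2=t-|b|^2,\qquad \langle LA,LU\rangle=S\alpha-t .
$$
By the Cauchy–Schwarz inequality, $(t-S\alpha)^2\le q(t-S\eta(\alpha))$. Hence $t\ge\psi(S,\alpha)\ge T(s^2)$, a contradiction. This proves the claim.

Along a unit-speed geodesic in the ball, the second derivative of $\cos\rho(\cdot,A)$ at $X$ is
$$
Q_{X,A}(V)-f(X,A)=f(X,A)\big(Q_{\widehat X,A}(V)-1\big)\le0 .
$$
The connectedness argument of Theorem 3.4 now applies without change.

*Upper bound.* Example 2.6 covers $O(m)$. It also covers $SO(2)$, where $s=1$.

Let $G=SO(m)$ with $m\ge3$. Put $S=s^2$, so that $q=|A'|^2>0$. Choose $\alpha$ attaining the minimum in (4.1), and take $t$ slightly larger than $T(S)$. Put
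$$
\gamma=(t-S\alpha)/q,\qquad S(\alpha^2+\beta^2)=t-q\gamma^2 .
$$
The roots of (4.2) are distinct, so $t-q\gamma^2>S\eta(\alpha)$. Thus $\beta$ is real and Lemma 3.3 applies.

The resulting $U$ has $|U|^2=t=-\langle U,A\rangle$. So the shape $X$ of $A+U$ lies at distance $\arcsin\sqrt t$ from $A$, and $\widehat X=A+U$. Along the great circle through $X$ in the direction $V$, the distance from $A$ has a strict local maximum at $X$. As before, the open ball of radius $\arcsin\sqrt t$ is not strongly convex. ∎

**Remark 4.3.** For $SO(2)$ we recover the classical value $\pi/4$. As $s\to0$ we have $T(s^2)/s^2\to\kappa^2$, in agreement with Theorem 3.4.

## 5. Uniqueness of means

Let $\mu$ be a probability measure with compact support in $B_r$, and put $F(X)=\int d^2(X,Y)\,d\mu(Y)$. A *Fréchet mean* is a global minimizer of $F$. For $r\le\tau/\sqrt2$ the function $F$ is smooth on $B_r$, and we call any critical point in $B_r$ a *Karcher mean*.

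The radii $r_K$ and $r_F$ are those of Table 1. For both groups,
$$
r_F\le r_K\le\min(s/2,\ \tau/\sqrt2),\qquad r_F\le3s/8 .
$$

### 5.1. Triangles of alignments

Two configurations aligned with a third need not be aligned with each other. The next lemma bounds the discrepancy. In part (i) the third configuration is arbitrary, and may even be singular.

**Lemma 5.1.** *Let $r\le r_K$ and $Y\in B_r$. Choose representatives of $A$ and $Y$ aligned with $X$, and write $U=A-X$ and $W=Y-X$.*

(i) *If $G=SO(m)$, then for every $X$,*
$$
d^2(A,Y)\ge|W-U|^2-\frac{4|U|^2|W|^2}{s(s-r)} .
$$

(ii) *For either group, if $X\in B_r$, then*
$$
d^2(A,Y)\ge|W-U|^2-\frac{4|U|^2|W|^2}{s^2} .
$$

**Proof.** Choose $R\in SO(m)$ such that $RA$ is aligned with $Y$. For $O(m)$ this is possible by Proposition 2.4. The matrix $R$ rotates mutually orthogonal planes, with projections $P_j$, and fixes their orthogonal complement.

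Identify $P_jM$ with $\mathbf C^k$. Let $a,x,y$ correspond to $P_jA,P_jX,P_jY$, and let $c_j$ be the Hermitian product of $y$ and $a$. Each rotation angle is optimal, so
$$
d^2(A,Y)=|W-U|^2-2\sum_j\big(|c_j|-\operatorname{Re}c_j\big).
$$
Moreover $|c_j|=\langle P_jRA,P_jY\rangle\ge s(s-r)$ by (2.1).

By Lemma 2.3, the Hermitian products of $a$ and $y$ with $x$ are real and nonnegative. The components of $a$ and $y$ orthogonal to $\mathbf Cx$ have norms at most $|P_jU|$ and $|P_jW|$. So the distance from $c_j$ to $[0,\infty)$ is at most $e_j=|P_jU||P_jW|$. There are two cases.

- If $\operatorname{Re}c_j\ge0$, then $|c_j|-\operatorname{Re}c_j\le(\operatorname{Im}c_j)^2/|c_j|\le e_j^2/|c_j|$.
- If $\operatorname{Re}c_j<0$, then $|c_j|\le e_j$, and $|c_j|-\operatorname{Re}c_j\le2|c_j|\le2e_j^2/|c_j|$.

Since $\sum_j e_j^2\le|U|^2|W|^2$, part (i) follows.

In (ii) we have $e_j<2r^2\le s^2/2\le s(s-r)$. So only the first case occurs, and $|c_j|\ge s^2/2$. ∎

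**Corollary 5.2.** *Let $r\le r_K$ and $X\in B_r$, and use the notation above.*

(i) *If $d(Y,A)<d(X,A)$, then $\langle W,U\rangle>0$.*

(ii) *If $X$ is a Karcher mean, then $F(X)<r^2$. For every horizontal unit vector $V$ at $X$,*
$$
\int Q_{X,Y}(V)\,d\mu<\frac{r^2}{s^2/2-r^2}\le1 . \tag{5.1}
$$

**Proof.** (i) Lemma 5.1(ii) gives $2\langle W,U\rangle>|W|^2(1-4|U|^2/s^2)\ge0$.

(ii) The gradient of $F$ is $-2\int W\,d\mu$, so $\int W\,d\mu=0$. Integrate Lemma 5.1(ii), using $4/s^2\le1/r^2$, to get
$$
r^2>F(A)\ge F(X)+|U|^2-|U|^2F(X)/r^2 .
$$
Hence
$$
\big(r^2-F(X)\big)\big(r^2-|U|^2\big)>0 . \tag{5.2}
$$
Since $|U|<r$, this gives $F(X)<r^2$. Now (2.4) and Proposition 2.4 give (5.1). ∎

### 5.2. Means in size-and-shape space

We count critical points by the Poincaré–Hopf theorem, as in [1, 2]. The form we need is the following [17]. Suppose a smooth function on a closed ball has positive outward derivative on the boundary, and all its critical points are nondegenerate local minima. Then it has exactly one critical point.

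**Theorem 5.3.** *If $r\le r_K$, then $\mu$ has exactly one Karcher mean in $B_r$.*

**Proof.** Take any $r'<r$ such that $B_{r'}$ contains the support of $\mu$. Restrict $F$ to the closed ball of radius $r'$ in $H_A$. By Corollary 5.2(i), its outward derivative is positive.

The function $F$ is $G$-invariant and $H_A$ is transverse to the orbits. So a critical point of the restriction is a Karcher mean. At such a point the Hessian of $F$ has the orbit directions in its kernel, and by (5.1) it is positive definite on horizontal vectors. It is therefore positive definite on the slice.

Thus $B_{r'}$ contains exactly one Karcher mean. Let $r'$ increase to $r$. ∎

**Theorem 5.4.** *If $r\le r_F$, then $\mu$ has exactly one Fréchet mean in $\mathcal S$, and it is the Karcher mean in $B_r$.*

**Proof.** The function $F$ is continuous and tends to infinity, so it has a minimizer $X'$. Choose representatives $Y'$ of the data, measurably, aligned with $X'$. Then $X'=\int Y'd\mu$, since otherwise this average would give a smaller value of $F$. Hence $F(X')=\int|Y|^2d\mu-|X'|^2$.

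*The case $G=SO(m)$.* Since $r\le3s/8$, we have $4r^2\le s(s-r)$. Integrating Lemma 5.1(i) therefore gives (5.2) at $X'$. But $F(X')\le F(A)<r^2$, so $d(X',A)<r$. Theorem 5.3 completes the proof.

*The case $G=O(m)$.* We use the dual certificate of the semidefinite relaxation (see [15]) in an elementary form. Let $X$ be the Karcher mean, and align the data $Y$ with it. Put $N=YX^T$. By Proposition 2.4 and Corollary 5.2,
$$
N\succ\tfrac14\sigma_m^2I,\qquad F(X)<\tfrac14\sigma_m^2 .
$$
Write $Y'=RY$, $\bar R=\int R\,d\mu$ and $\zeta=R-\bar R$. Expanding both terms on the right below, and using the symmetry of $N$, gives
$$
F(X')-F(X)=|X|^2-|X'|^2=\int\operatorname{tr}(\zeta N\zeta^T)\,d\mu-\Big|\int\zeta Y\,d\mu\Big|^2 .
$$
Since $\int\zeta\,d\mu=0$, we may replace $Y$ by $Y-X$ in the last integral. By the Cauchy–Schwarz inequality,
$$
0\ge F(X')-F(X)\ge\big(\tfrac14\sigma_m^2-F(X)\big)\int|\zeta|^2d\mu .
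$$
So $R$ is constant almost everywhere, and $X'$ lies in the orbit of $X$. ∎

The generalized Procrustes algorithm [5] aligns the data with $X_n$ and takes their average as $X_{n+1}$.

**Corollary 5.5.** *Let $G=SO(m)$ and $r\le3s/8$. If $F(X_0)\le r^2$, for instance if $X_0=A$, then $X_n$ converges in $\mathcal S$ to the Fréchet mean.*

**Proof.** The iterates are bounded, and $F(X_{n+1})\le F(X_n)-|X_{n+1}-X_n|^2$. So $\int W\,d\mu=X_{n+1}-X_n$ tends to $0$. Integrating Lemma 5.1(i) gives
$$
\big(r^2-F(X_n)\big)\big(r^2-d^2(X_n,A)\big)\ge r^2\big(r^2-F(A)\big)-o(1).
$$
The first factor lies in $[0,r^2]$, so every limit point lies in $B_r$. The gradient of $F$ is continuous there, so every limit point is the Karcher mean. ∎

### 5.3. Means in shape space

Now let $|A|=1$, and let $\mu$ have compact support in the open ball $\mathcal B\subset\Sigma$ of radius $\arcsin r$ about $A$. Put
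$$
F_\phi(X)=\int\phi(f(X,Y))\,d\mu(Y),
$$
where $\phi(c)$ is $\arccos^2c$, $2-2c$ or $1-c^2$. The first two are smooth and convex on $[0,1]$, with negative derivative.

**Theorem 5.6.**

(i) *If $r\le r_K$, the intrinsic and partial Procrustes functionals each have exactly one critical point in $\mathcal B$.*

(ii) *If $r\le r_F$, the intrinsic, partial Procrustes and full Procrustes functionals each have exactly one global minimizer on $\Sigma$, and it lies in $\mathcal B$.*

**Proof.** Let $w\ge0$ be a continuous weight with positive integral. Push the measure $w\,d\mu/f(A,Y)$ forward by $Y\mapsto\widehat Y$, and divide by its mass $Z$. This gives a probability measure $\mu_w$ with compact support in $B_r$, and
$$
\int w\,f(X,Y)\,d\mu=Z\int f(X,\widehat Y)\,d\mu_w . \tag{5.3}
$$
Minimizing over the scale shows that the maximizers of (5.3) on $\Sigma$ are the shapes of the Fréchet means of $\mu_w$.

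*Step 1: critical points.* Let $X\in\mathcal B$ be critical for $F_\phi$, and take $w=-\phi'(f(X,Y))$. This weight is positive, since $r\le1/2$ and so $f>0$ on $\mathcal B\times\mathcal B$. With $A$ and the data aligned with $X$, criticality means that $\int\widehat Y\,d\mu_w=\lambda X$ for some $\lambda>0$.

We claim that $\lambda X\in B_r$. Choose $r'<r$ such that $B_{r'}$ contains $\widehat X$ and the support of $\mu_w$. The ray through $X$ meets the boundary of $B_{r'}$ at two points $\lambda_\pm X$, with $0<\lambda_-<f(X,A)<\lambda_+$. Integrating Corollary 5.2(i) at these points gives
$$
(\lambda-\lambda_\pm)\big(f(X,A)-\lambda_\pm\big)>0 .
$$
Hence $\lambda_-<\lambda<\lambda_+$, and $\lambda X$ is the Karcher mean of $\mu_w$.

*Step 2: the Hessian.* Let $V\perp X$ be a horizontal unit vector. By (5.1), the second derivative of $F_\phi$ along the corresponding great circle satisfies
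$$
\int\big[\phi''\langle V,Y\rangle^2+w\,(f-Q_{X,Y}(V))\big]d\mu
>\int\phi''\langle V,Y\rangle^2d\mu+Z\lambda\Big(1-\frac{r^2}{s^2/2-r^2}\Big). \tag{5.4}
$$
If $\phi$ is convex, the second derivative is therefore positive.

Now let $\phi=1-c^2$ and $r\le r_F\le3/8$. On the support of $\mu_w$,
$$
f(X,\widehat Y)\ge\sqrt{1-r^2}\,(1-2r^2)>0.66 ,
$$
so $\lambda>0.66$. The last term of (5.4) is at least $\frac{14}{23}Z\lambda>0.4Z$. The other term on the right equals
$$
-Z\int\frac{\langle V,\widehat Y-\lambda X\rangle^2}{f(X,\widehat Y)}\,d\mu_w\ \ge\ -\frac{Zr^2}{0.66}\ >\ -0.22Z ,
$$
by Corollary 5.2(ii). So the second derivative is again positive.

*Step 3: counting.* Let $X\in\mathcal B$ be farther from $A$ than every point of the support. The vector $U=A-\widehat X$ is tangent to the sphere at $X$ and points toward $A$. By Corollary 5.2(i),
$$
\langle\widehat Y,U\rangle=\langle\widehat Y-\widehat X,U\rangle>0 .
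$$
Thus $F_\phi$ has positive outward derivative at $X$. The representatives aligned with $A$ identify $\mathcal B$ with a spherical cap. The Poincaré–Hopf theorem now gives exactly one critical point in $\mathcal B$ in each of the cases of Step 2. This proves (i).

*Step 4: global minimizers.* Let $r\le r_F$. Suppose first that $\phi$ is convex, and let $X$ and $w$ be as in Step 1. By Theorem 5.4, $X$ is the only maximizer of (5.3). So for any other shape $X'$,
$$
F_\phi(X')\ge F_\phi(X)+\int w\,\big(f(X,Y)-f(X',Y)\big)d\mu>F_\phi(X).
$$

Finally, let $X'$ maximize $\int f(\cdot,Y)^2d\mu$, and take $w=2f(X',Y)$. Since $c^2$ is convex, $X'$ also maximizes (5.3). By Theorem 5.4 it lies in $\mathcal B$. It is therefore the unique critical point found in Step 3. ∎

## 6. Non-unique means and a three-dimensional example

**Proposition 6.1.** *If $r>\tau/\sqrt2$, there is a measure on two points of $B_r$ that has at least two Fréchet means in $B_r$. The same holds in $\Sigma$, for each of the three losses, in any ball about $A$ of radius greater than $\arcsin(\tau/\sqrt2)$.*

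**Proof.** Give the points $Y_+$ and $Y_-$ of Example 2.6 masses $1-\epsilon$ and $\epsilon$. Let $D$ be their distance, and write the loss as an increasing function $L$ of distance.

Let $t$ minimize $(1-\epsilon)L(t)+\epsilon L(D-t)$ on $[0,D]$. By the triangle inequality, the point at distance $t$ from $Y_+$ on any minimizing geodesic to $Y_-$ is a Fréchet mean.

We have $L'(0)=0$. If $L'(D)>0$, then $t>0$, and $t\to0$ as $\epsilon\to0$. The two geodesics of Example 2.6 then give distinct means arbitrarily near $Y_+$.

The only case with $L'(D)=0$ is the full Procrustes loss for $SO(2)$, where $D=\pi/2$. There we take $\epsilon=1/2$, and every $t$ is a minimizer. ∎

Thus for $G=O(m)$ the radius in Theorems 5.3 and 5.6(i) is best possible, and it equals the convexity radius. The radius $r_F$ is within a factor $\sqrt2$ of optimal for $O(m)$, and within a factor $4\sqrt2/3<1.89$ for $SO(m)$.

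**Example 6.2.** Let $G=SO(3)$, and let $A$ be the shape of a regular tetrahedron, so that $s^2=2/3$. Then $T(2/3)\approx0.319$, and the convexity radius is about $34.4^\circ$. All three mean shapes are unique for data within $17.8^\circ$ of $A$. The intrinsic Karcher mean is unique for data within $24.0^\circ$. Uniqueness can fail at $35.3^\circ$.

**Remark 6.3.** For $SO(3)$ the radii depend only on $s$, which is the distance from $A$ to the collinear configurations. They stay bounded away from zero as $A$ approaches a planar, non-collinear configuration. The results therefore apply to nearly flat objects, including samples in which both orientations occur.
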